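\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cPrism}{\widehat{\mathbf{\Delta}}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
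\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\lQSyn}{\mathrm{lQSyn}}
\newcommand{\FlQSm}{\mathrm{FlQSm}}
\newcommand{\logFDA}{\mathbf{log}\mathcal{FDA}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\CAlg}{CAlg}

\title[Gysin sequences for log prismatic cohomology]{Logarithmic prismatic cohomology: a short proof of representability and of the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binda, Lundemo, Merici and Park showed that log prismatic and log syntomic cohomology come from oriented log motivic ring spectra, and that they have Gysin sequences whose third term is the log cohomology of a blow-up. We give a short proof of both statements. The spectra come from a universal property. The Gysin sequence follows from the Thom isomorphism, applied to the deformation space itself, which is locally a vector bundle. The log motivic purity theorem, dividing descent and admissible blow-ups are not needed.
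\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime number. The prismatic cohomology of Bhatt and Scholze \cite{BS} has a Nygaard completion which can be read off from topological Hochschild homology \cite{BMS}. Binda, Lundemo, Park and {\O}stv{\ae}r \cite{BLPO2} extended this second construction to log rings. On log quasisyntomic formal schemes one obtains three graded algebras, with weight $n$ parts
\[
\cP^n=R\Gamma_{\cPrism}(-)\{n\},\qquad
\cN^n=\Fil_{\mathrm N}^{\geq n}R\Gamma_{\cPrism}(-)\{n\},\qquad
\cZ^n=R\Gamma_{\mathrm{Fsyn}}(-,\Z_p(n)).
\]
The syntomic algebra $\cZ$ is the equalizer of $\mathrm{can},\varphi\colon\cN\to\cP$. Over a perfectoid ring $R$ there are also non-completed versions $\cP_\nc$ and $\cN_\nc$. For trivial log structures these are the prismatic cohomology relative to $\Ainf=\Ainf(R)$ and its Nygaard filtration, up to the Frobenius automorphism of $\Ainf$ \cite[Theorem 13.1 and its proof]{BS}.

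This note gives a simpler proof of the main theorem of Binda, Lundemo, Merici and Park \cite{BLMP} on these five theories, which we state in two parts. The second half of that paper, on saturated descent, is a separate development and is not treated here.

\subsection{Motivic spectra and Gysin sequences}

Let $S$ be a quasi-compact and quasi-separated quasisyntomic formal scheme with trivial log structure. Let $F$ be one of $\cP,\cN,\cZ$ or, if $S$ lies over a perfectoid ring $R$, one of $\cP_\nc,\cN_\nc$.

\begin{thm}[{\cite[Theorems 3.20 and 3.21]{BLMP}}]\label{thm:rep}
There is an oriented ring spectrum $\E_F\in\CAlg(\logFDA(S,\Z_p))$ with natural equivalences
\[
\map(\Sigma^\infty X,\Sigma^{a,n}\E_F)\simeq F^n(X)[a]\qquad(X\in\FlQSm_S,\ a,n\in\Z).
\]
The ring spectrum $\E_\cZ$ is the equalizer of $\mathrm{can},\varphi\colon\E_\cN\to\E_\cP$. If $S$ lies over $R$, the four prismatic spectra have coefficients in $\Ainf$. In that case the base changes of $\E_\cP$ and $\E_{\cP_\nc}$ along $\theta\colon\Ainf\to R$ are the oriented ring spectra of $p$-complete derived log de Rham cohomology, with and without Hodge completion.
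\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{BLMP}}]\label{thm:gys}
Let $Z\subset X$ be a closed immersion of pure codimension $d$ between smooth formal $S$-schemes, and let $E\subset\Bl_ZX$ be the exceptional divisor. For every $n\in\Z$ there is a fiber sequence
\[
F^{n-d}(Z)[-2d]\longrightarrow F^n(X)\longrightarrow F^n(\Bl_ZX,E).
\]
It is functorial for cartesian morphisms of pairs $(X,Z)$ of codimension $d$.
\end{thm}

\subsection{The method, and earlier work}

In \cite{BLMP}, Theorem \ref{thm:gys} is deduced from Theorem \ref{thm:rep} by means of the purity theorem of Binda, Park and {\O}stv{\ae}r \cite[Theorem 7.5.4]{BPO1}. That theorem concerns sheaves for the dividing Nisnevich topology. To apply it one also needs to know that $(\PP^\bullet,\PP^{\bullet-1})$-invariance implies dividing descent \cite[Theorem 7.7.4]{BPO1}, to extend both results to non-noetherian bases, and to develop oriented log motivic spectra \cite{BPO2}. The orientation enters last, to trivialize a Thom space.

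We use the orientation first. Put $\square=(\PP^1,\infty)$. The projective bundle formula gives a Thom isomorphism for vector bundles over any \emph{logarithmic} base. By excision, purity has to be checked only for $X=Z\times\A^d$. For this pair the deformation space is a vector bundle over $Z\times\square$. Its Thom isomorphism turns purity into the equivalence $F(Z\times\square)\simeq F(Z)$, in all codimensions at once. The complete argument is \S\ref{ss:gysin}. It replaces all the results just listed and involves no category of motives. It does not reprove purity for unoriented theories.

For Theorem \ref{thm:rep} we obtain the ring spectra from the universal property of inverting $\PP^1$, instead of assembling symmetric spectra as in \cite{DM,BLMP}. Both theorems then rest on two statements about projective space, which we check together by one reduction to Hodge cohomology.

Several ingredients are borrowed. The deformation argument and its reduction to $Z\times\A^d$ are due to Morel and Voevodsky \cite[\S3.2]{MV}. The deformation space over $\square$ and the projective model of the log Thom space come from \cite[\S\S7.4--7.5]{BPO1}. Deriving a Thom isomorphism from the projective bundle formula is classical; see \cite{Pan,Deg}. Reduction to Hodge cohomology is the method of \cite[\S9.1]{BL} and \cite{BLMP}.

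Among later works, Park extends the Gysin sequence to regular immersions, by K\"unneth formulas and reduction to the smooth case \cite{Par1}, and to log bases \cite{Par2}. Tang \cite{Tan} constructs Gysin maps without log geometry, whereas the point of Theorem \ref{thm:gys} is the description of the cofiber. Residue sequences for log topological cyclic homology are studied in \cite{RSS,Lun}.

\subsection*{Notation}

Formal schemes are $p$-adic, monoids are integral, and schemes over $\Z$ are tacitly $p$-completed and pulled back to the base. Quotients and tensor products of complexes are derived. Sites are cut off at a suitable cardinal.

We write $\lQSyn$ for the category of log quasisyntomic pre-log rings \cite[\S4]{BLPO2}. We write $\cS$ for the category of formal log schemes over $S$ that are strict \'etale locally of the form $\Spf(A,M)$ with $(A,M)\in\lQSyn$. It contains the category $\FlQSm_S$ of formally log quasismooth objects of \cite{BLMP}. If $X\in\cS$, then everything strict \'etale over $X\times\A^a\times(\A^1,0)^b$ is in $\cS$.

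For a ring $\Lambda$, the $\infty$-category $\logFDA^{\mathrm{eff}}(S,\Lambda)$ consists of the strict \'etale sheaves of $\Lambda$-complexes on $\FlQSm_S$ that are $(\PP^r,\PP^{r-1})$-invariant for all $r\geq1$. Formally inverting $T=\Lambda(\PP^1)/\Lambda(\mathrm{pt})$ gives $\logFDA(S,\Lambda)$, and $\Sigma^{a,n}=(-)\otimes T^{\otimes n}[a-2n]$.

For a $\Z$-graded complex $G=(G^n)$ we put $G\langle k\rangle^n=G^{n+k}[2k]$.

\section{Oriented theories and abstract results}

\subsection{Oriented theories}

Let $F$ be a strict \'etale sheaf of $\Z$-graded $E_\infty$-$\Lambda$-algebras on $\cS$. A \emph{Chern class} for $F$ is a pointed map of sheaves $c\colon B\Gm\to\Omega^\infty(F^1[2])$. It attaches to a line bundle $L$ on $X$ a natural multiplication map $c(L)\colon F(X)\langle-1\rangle\to F(X)$.

\begin{defn}\label{def:oriented}
We call $(F,c)$ an \emph{oriented theory} if the following maps are equivalences for all $X\in\cS$ and $r\geq1$:
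\begin{gather}
F(X)\longrightarrow F(X\times(\PP^r,\PP^{r-1})),\tag{H}\label{H}\\
\bigl(c(\cO(1))^i\bigr)_i\colon\bigoplus_{i=0}^rF(X)\langle-i\rangle\longrightarrow F(X\times\PP^r).\tag{P}\label{P}
\end{gather}
\end{defn}

By Zariski descent, \eqref{P} then holds for the projectivization of any vector bundle, and $F$ inverts every Zariski locally trivial $\square$-bundle. In the rest of this section $(F,c)$ is an oriented theory.

\subsection{The motivic spectrum}

Let $T$ be an object of a presentably symmetric monoidal $\infty$-category $\cC$. Recall that $\cC\to\cC[T^{-1}]$ is initial among colimit-preserving symmetric monoidal functors that make $T$ invertible \cite[Proposition 2.9]{Rob}.

\begin{prop}\label{prop:spectrum}
There is an oriented $\E_F\in\CAlg(\logFDA(S,\Lambda))$, natural in $(F,c)$, such that $\map(\Sigma^\infty X,\Sigma^{a,n}\E_F)\simeq F^n(X)[a]$ for $X\in\FlQSm_S$.
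\end{prop}

\begin{proof}
By \eqref{H}, $F$ is a graded commutative algebra in $\cC=\logFDA^{\mathrm{eff}}(S,\Lambda)$. Let $\cD$ be the category of graded $F$-modules in $\cC$, and let $f\colon\cC\to\cD$ be the free module functor. The module $F\langle1\rangle$ is invertible, and $\map(fX,F\langle n\rangle)=F^n(X)[2n]$. Thus the class of $\cO(1)$ on $\PP^1$ is a map $\gamma\colon fT\to F\langle1\rangle$.

Let $\cD'$ be the symmetric monoidal localization of $\cD$ at the maps $\gamma\otimes fX\otimes F\langle m\rangle$ and their shifts. The case $r=1$ of \eqref{P} says exactly that every $F\langle n\rangle$ is local. In $\cD'$ the object $fT\simeq F\langle1\rangle$ is invertible, so $f$ induces $g\colon\cC[T^{-1}]\to\cD'$. The right adjoint $g_*$ is lax symmetric monoidal. Hence $\E_F:=g_*F$ is a commutative algebra, and
\[
\map(\Sigma^\infty X,\E_F\otimes T^{\otimes n})\simeq\map_{\cD'}(fX,F\langle n\rangle)\simeq F^n(X)[2n].
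\]
Under this adjunction the unit map $T\to\E_F\otimes T$ corresponds to $\gamma$. So the class of $\cO(1)$ on $\PP^\infty$ is an orientation. Every step is natural in $(F,c)$.
\end{proof}

\subsection{The Gysin sequence}\label{ss:gysin}

This subsection is independent of the previous one, and uses \eqref{H} only for $r=1$.

\begin{defn}
A \emph{pair} $(X,Z)$ of codimension $d\geq1$ is a strict closed immersion $Z\subset X$ in $\cS$ with the following property. Zariski locally near each point of $Z$ there is a strict \'etale map $X\to Y\times\A^d$, with $Y\in\cS$, under which $Z$ is the preimage of $Y\times0$.

A \emph{morphism} of pairs of codimension $d$ is a map $X'\to X$ with $Z'=X'\times_XZ$. It is an \emph{\'etale neighbourhood} if it is strict \'etale and $Z'\to Z$ is an isomorphism.
\end{defn}

Let $X^\circ=(\Bl_ZX,E)$, with the sum of the log structure pulled back from $X$ and that of the Cartier divisor $E$. Locally it is the pullback of $(\Bl_0\A^d,E)$, so it lies in $\cS$. It is functorial in the pair by the universal property of blowing up. We set
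\[
F_Z(X)=\fib\bigl(F(X)\to F(X^\circ)\bigr).
\]

\begin{lemma}[Excision]\label{lem:exc}
An \'etale neighbourhood $(X',Z)\to(X,Z)$ induces an equivalence $F_Z(X)\simeq F_Z(X')$.
\end{lemma}

\begin{proof}
The maps $X'\to X$ and $X-Z\to X$ form an elementary Nisnevich cover. Its pullback to $X^\circ$ consists of $X'^\circ$ and $X-Z$. So the fibers of $F(X)\to F(X')$ and of $F(X^\circ)\to F(X'^\circ)$ both restrict isomorphically to the fiber of $F(X-Z)\to F(X'-Z)$. Hence the square formed by the first two maps is cartesian, which is the claim.
\end{proof}

\begin{lemma}[Thom isomorphism]\label{lem:thom}
Let $V$ be a vector bundle of rank $d$ over $Z\in\cS$, with the log structure pulled back from $Z$ and with $Z$ embedded as the zero section. There is an equivalence $F_Z(V)\simeq F(Z)\langle-d\rangle$, natural for pullback along all morphisms $Z'\to Z$ in $\cS$.
\end{lemma}

\begin{proof}
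Let $P\supset V$ be the projective completion and let $H\subset P$ be the hyperplane at infinity. By excision, $F_Z(V)\simeq F_Z(P)$.

Projection from the zero section makes $\Bl_ZP$ a $\PP^1$-bundle over $H$, with disjoint sections $E$ and $H$. So $P^\circ\to H$ is a Zariski locally trivial $\square$-bundle with section $H$. By \eqref{H}, the restriction $F(P^\circ)\to F(H)$ is an equivalence. Therefore
\[
F_Z(P)\simeq\fib\bigl(F(P)\to F(H)\bigr).
\]
Put $G=\bigoplus_{0\le i<d}F(Z)\langle-i\rangle$, mapping to $F(P)$ by the powers of $c(\cO(1))$. By \eqref{P} for $H$, the composite $G\to F(P)\to F(H)$ is an equivalence. So the fiber above maps isomorphically to $\cofib(G\to F(P))$. By \eqref{P} for $P$, this cofiber is $F(Z)\langle-d\rangle$. All the maps used are compatible with pullback.
\end{proof}

\begin{thm}\label{thm:purity}
For every pair $(X,Z)$ of codimension $d$ there is an equivalence $F_Z(X)\simeq F(Z)\langle-d\rangle$, natural in the pair. Equivalently, there is a natural fiber sequence
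\[
F(Z)\langle-d\rangle\longrightarrow F(X)\longrightarrow F(\Bl_ZX,E).
\]
\end{thm}

\begin{proof}
Let $I$ be the ideal of $Z$ and let $t$ be the coordinate on $\PP^1$. Define the deformation space $D\to X\times\PP^1$ to be the identity over $t\neq0$, and the relative formal spectrum of $\cO_X[t,I/t]$ over $t\neq\infty$. Give it the log structure pulled back from $X\times\square$. It contains $Z\times\square$, cut out by $I$ and by $I/t$ on the two pieces. The construction is functorial in the pair and commutes with \'etale base change on $X$.

Suppose that $X=Y\times\A^d$ and $Z=Y\times0$, with coordinates $x_1,\dots,x_d$ on $\A^d$. Then $D$ has fiber coordinates $x_i$ over $t\neq0$ and $x_i/t$ over $t\neq\infty$. So in this case
\begin{equation}\label{eq:bundle}
D\text{ is a vector bundle of rank $d$, with zero section }Z\times\square.
\end{equation}
It follows that $(D,Z\times\square)$ is a pair in general. Its fibers at $t=1$ and $t=0$ are $(X,Z)$ and the normal bundle $(N_ZX,Z)$. We obtain natural maps
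\[
F_Z(X)\xleftarrow{\ i_1^*\ }F_{Z\times\square}(D)\xrightarrow{\ i_0^*\ }F_Z(N_ZX)\simeq F(Z)\langle-d\rangle.
\]
It remains to show that $Q(X,Z):=\cofib(i_0^*)\oplus\cofib(i_1^*)$ vanishes.

\emph{The case $X=Z\times\A^d$.} Apply Lemma \ref{lem:thom} to the bundle \eqref{eq:bundle} and to its restrictions to $t=0$ and $t=1$. This identifies $i_0^*$ and $i_1^*$ with the two restriction maps
\[
F(Z\times\square)\langle-d\rangle\longrightarrow F(Z)\langle-d\rangle.
\]
Both are equivalences by \eqref{H}.

\emph{The general case.} The assignment $U\mapsto Q(U,Z\cap U)$ is a Zariski sheaf on $X$, and it vanishes if $U$ misses $Z$. So we may assume that there is a strict \'etale map $X\to Y\times\A^d$ as in the definition of a pair. Then $Z\to Y$ is strict \'etale, so the diagonal $\delta$ is open in $Z\times_YZ$. Put
\[
X'=(X\times_YZ)-(Z\times_YZ-\delta),
\]
an open subscheme of $X\times_YZ$. The maps $X\leftarrow X'\to Z\times\A^d$ are strict \'etale, and under each the preimage of $Z$ is $\delta\cong Z$. Thus both are \'etale neighbourhoods.

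An \'etale neighbourhood induces an \'etale neighbourhood of deformation spaces and an isomorphism of normal bundles. By Lemma \ref{lem:exc},
\[
Q(X,Z)\simeq Q(X',\delta)\simeq Q(Z\times\A^d,Z)=0.\qedhere
\]
\end{proof}

\section{Prismatic and syntomic theories}

We now verify Definition \ref{def:oriented} for the five theories of the introduction.

\subsection{Recollections}\label{ss:recall}

We list the definitions and the standard facts that we use. None of these facts is taken from \cite{BLMP}. Below, $R$ is a perfectoid ring and $\xi$ generates $\ker\theta$. On $\lQSyn_R$ we have the graded algebra $\Hdg$ with
\[
\Hdg^n=\bigl(\textstyle\bigwedge^n\LL_{-/R}\bigr)^\wedge_p[-n],
\]
where $\LL$ is Gabber's log cotangent complex. We write $L\Omega$ for $p$-complete derived log de Rham cohomology over $R$, and $\widehat{L\Omega}$ for its Hodge completion.

\begin{enumerate}
\item[(a)] On $\lQSyn$, the graded $E_\infty$-algebras $\cN$ and $\cP$ are the log quasisyntomic sheaves with values $\pi_{2*}\mathrm{TC}^-(-;\Z_p)$ and $\pi_{2*}\mathrm{TP}(-;\Z_p)$ on log quasiregular semiperfectoid rings. In particular they take coconnective values, and $\mathrm{can}$ and $\varphi$ are algebra maps \cite[\S\S4, 7]{BLPO2}.

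\item[(b)] One has $\cN(R)=\Ainf[u,v]/(uv-\xi)$, with $u$ of weight $1$ and $v$ of weight $-1$ \cite[Propositions 6.2 and 6.3]{BMS}. Over $R$, the element $v$ trivializes the twists, and $v\colon\cN^{n+1}\to\cN^n$ is the transition map of the complete Nygaard filtration. Hence $\varprojlim_v\cN=0$, the quotient $\cN/v$ vanishes in negative weights, each $\cN^n$ is $(p,\xi)$-complete, and $\cP=\cN[1/v]$. As graded algebras,
\[
\cN/(u,v)\simeq\Hdg,\qquad\cP/\xi\simeq\widehat{L\Omega}[v^{\pm1}].
\]
These are the $p$-complete identities $\mathrm{TC}^-/(u,v)=\mathrm{HH}(-/R)$ and $\mathrm{TP}/\xi=\mathrm{HP}(-/R)$, combined with the log Hochschild--Kostant--Rosenberg theorem; see \cite[Theorem 5.15]{BLPO1} and \cite[\S\S5, 7]{BLPO2}.

\item[(c)] By definition, $\cN_\nc$ is the $(p,\xi)$-completed left Kan extension of $\cN$ from $p$-completed polynomial pre-log $R$-algebras, and $\cP_\nc=\cN_\nc[1/v]$; compare \cite[Construction 7.12]{BMS}. Since $\Hdg$ and $L\Omega$ are such Kan extensions, (b) shows that $\cN_\nc/v$ vanishes in negative weights and that
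\[
\cN_\nc/(u,v)\simeq\Hdg,\qquad\cP_\nc/\xi\simeq L\Omega[v^{\pm1}].
\]

\item[(d)] The functors $\Hdg$ and $L\Omega$ satisfy the $p$-complete K\"unneth formula over $R$. On smooth $R$-algebras with a normal crossings log structure they are computed by ordinary log forms, and there $L\Omega=\widehat{L\Omega}$. They are quasisyntomic hypersheaves in $A$ for fixed $M$. They invert \emph{changes of chart}, meaning maps $(A,M)\to(A,M')$ that induce an isomorphism of log structures on $\Spf A$. See \cite[\S8]{Ols}, \cite[\S2]{BLPO2} and \cite[\S\S6--7]{Bha}. The last two properties pass from $\Hdg$ to $L\Omega$ by the conjugate filtration, as in \cite[Example 5.12]{BMS}.
\end{enumerate}

\begin{lemma}\label{lem:nak}
Let $K$ be a graded $\cN(R)$-module obtained from values of $\cN$ and $\cN_\nc$ on $\lQSyn_R$ by finite limits and by shifts of weight and degree. Suppose that $K/(u,v)=0$. If only $\cN$ occurs, or if $K[1/v]/\xi=0$, then $K=0$.
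\end{lemma}

\begin{proof}
The module $K/v$ vanishes in very negative weights, and $u$ acts invertibly on it. So $K/v=0$, that is, $v$ acts invertibly on $K$. In the first case $K=\varprojlim_vK=0$. In the second case $K=K[1/v]$ is $\xi$-complete in each weight and $K/\xi=0$.
\end{proof}

Applying this to the fiber of $\cN_\nc\to\cN$, and using (b)--(d), we find that
\begin{equation}\label{eq:smooth}
\cN_\nc\simeq\cN\quad\text{on smooth $R$-algebras with a normal crossings log structure.}
\end{equation}

The statements of the theorems presuppose that these functors extend from charts to formal log schemes. This is part of the set-up of \cite[\S3]{BLMP}; we include a proof so as not to rely on it. Note that $\Z_p\to\Z_p[p^{1/p^\infty}]^\wedge_p$ is a quasisyntomic cover. So every object lies, strict quasisyntomic locally, over a perfectoid ring.

\begin{lemma}\label{lem:global}
Each of $\cN,\cP,\cZ,\cN_\nc,\cP_\nc,\Hdg,L\Omega,\widehat{L\Omega}$ extends uniquely to a strict quasisyntomic hypersheaf $F$ on log quasisyntomic formal schemes (over $R$, where relevant) with $F(\Spf(A,M))\simeq F(A,M)$.
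\end{lemma}

\begin{proof}
Each $F$ is a hypersheaf in $A$. For the completed theories this follows from coconnectivity. For the others it follows from (c), (d) and $\xi$-completeness. Each $F$ also inverts changes of chart: by descent we may work over a perfectoid ring, and then (d) and Lemma \ref{lem:nak} apply.

Let $F'(U)$ be the colimit of $F(A,M)$ over all maps $U\to\Spf(A,M)$. Call $U=\Spf(B,M)$ \emph{split} if each connected component of $\Spec B/p$ is strictly local. Every object has a pro-\'etale cover by split ones \cite[\S2.2]{BSproet}.

Let $U$ be split and let $x\in U$ be a closed point. The stalk $\cM_{U,x}$ is the colimit of the direct factors $\Gamma(W,\cM_U)$ of $\Gamma(U,\cM_U)$, for $W\ni x$ open and closed. The complementary factor maps to $1$ on $W$. So $M$, $\Gamma(U,\cM_U)$ and $\cM_{U,x}$ define the same log structure on the component of $x$. Thus $(B,M)\to(B,\Gamma(U,\cM_U))$ is a change of chart. Its target therefore lies in $\lQSyn$, and it is final in the diagram defining $F'(U)$. Hence $F(B,M)\simeq F'(U)$.

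On the strict quasisyntomic site of $\Spf(A,M)$, the map from the hypersheaf $F(-,M)$ to $F'$ is therefore an isomorphism on homotopy sheaves. So the hypersheafification of $F'$ is an extension as required. Any other extension receives a map from $F'$ that is an equivalence on split objects, which gives uniqueness.
\end{proof}

\subsection{The first Chern class}

The sheaf $B\Gm$ on $\cS$ is the colimit of the simplicial object $\Gm^\bullet$, whose terms have trivial log structure. So a Chern class for $F$ is a reduced class of degree $2$ in $\varprojlim F^1(\Gm^\bullet)$, a complex which involves no log structures.

The syntomic first Chern class of Bhatt and Lurie \cite[\S7.5]{BL} is thus a Chern class for $\cZ$. (Their Nygaard-completed complexes agree with those of \cite{BMS} by \cite[Theorems 5.6.2 and 6.2.8]{BL}.) It induces Chern classes for $\cN$ and $\cP$, which $\mathrm{can}$ and $\varphi$ preserve. By \eqref{eq:smooth} it also induces Chern classes for $\cN_\nc$ and $\cP_\nc$. We need one fact about it, the cohomology of the ordinary projective line:

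\begin{enumerate}
\item[(e)] For $R$ perfectoid, $1$ and $c(\cO(1))$ form a basis of $\cN(\PP^1_R)$ over $\cN(R)$ \cite[Lemma 9.1.4]{BL}.
\end{enumerate}

\begin{prop}\label{prop:oriented}
With these Chern classes, $\cN$, $\cP$, $\cZ$, $\cN_\nc$ and $\cP_\nc$ are oriented theories.
\end{prop}

\begin{proof}
Fix one of the maps \eqref{H} and \eqref{P}, and let $Y$ be $(\PP^r,\PP^{r-1})$ or $\PP^r$ accordingly. Let $K_F(X)$ be the cofiber of this map for the theory $F$. It is a strict quasisyntomic hypersheaf in $X$. To show that it vanishes, we may assume that $X=\Spf(A,M)$ lies over a perfectoid ring $R$.

Use the standard finite affine cover of $Y$. It shows that Lemma \ref{lem:nak} applies to $K_\cN(X)$ and $K_{\cN_\nc}(X)$. Together with (b), (c) and the K\"unneth formula (d), it also gives
\begin{align}
K_\cN(X)/(u,v)&\simeq\Hdg(X)\mathbin{\widehat\otimes}_R\bigl(K_\cN(R)/(u,v)\bigr),\label{eq:k1}\\
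K_{\cN_\nc}(X)[1/v]/\xi&\simeq L\Omega(X)\mathbin{\widehat\otimes}_R\bigl(K_{\cN_\nc}(R)[1/v]/\xi\bigr).\label{eq:k2}
\end{align}
We claim that $K_\cN(R)/(u,v)=0$. This is a statement about the Hodge cohomology of $Y_R$.

For \eqref{H}, let $H=\{x_0=0\}\subset\PP^r$. On each standard chart, the sections $x_0\,d(x_i/x_0)$ for $1\leq i\leq r$ are a basis of $\Omega^1(\log H)(1)$. So $\Omega^j(\log H)$ is a sum of copies of $\cO(-j)$, and it has no cohomology for $1\leq j\leq r$. Hence $\Hdg(Y_R)=R$, as required.

For \eqref{P}, the Hodge cohomology ring of $\PP^r_R$ is $R[h]/(h^{r+1})$, where $h\in H^1(\Omega^1)$ is the hyperplane class. The image of $c(\cO(1))$ is $\lambda h$ for some $\lambda\in R$. Restricting to a line and reducing (e) modulo $(u,v)$ shows that $\lambda$ is a unit. So the classes $(\lambda h)^i$ for $0\le i\le r$ form a basis. This proves the claim.

Now \eqref{eq:k1} and Lemma \ref{lem:nak} give $K_\cN(X)=0$. Inverting $v$ gives $K_\cP(X)=0$, and taking the equalizer gives $K_\cZ(X)=0$.

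Finally, $K_{\cN_\nc}(X)/(u,v)=K_\cN(X)/(u,v)=0$ by (c), and $K_{\cN_\nc}(R)=K_\cN(R)=0$ by \eqref{eq:smooth}. So \eqref{eq:k2} and Lemma \ref{lem:nak} give $K_{\cN_\nc}(X)=0$. Inverting $v$ gives $K_{\cP_\nc}(X)=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Combine Propositions \ref{prop:oriented} and \ref{prop:spectrum}, with $\Lambda=\Z_p$ or, for the prismatic theories over $R$, with $\Lambda=\Ainf$. By naturality we obtain maps of oriented ring spectra
\[
\E_\cZ\to\mathrm{eq}(\E_\cN\rightrightarrows\E_\cP),\qquad\E_\cP\otimes_{\Ainf}R\to\E_{\cP/\xi}.
\]
Here $\cP/\xi$ is an oriented theory because \eqref{H} and \eqref{P} pass to the cofiber of $\xi$. Both maps are equivalences, as one sees by applying the jointly conservative functors $\map(\Sigma^\infty X,\Sigma^{a,n}-)$.

The Hodge-completed de Rham spectrum is the one attached to $\widehat{L\Omega}[w^{\pm1}]$, with $w$ of weight $1$. It is oriented by $hw$, where $h$ now denotes the de Rham hyperplane class, which generates $H^2_{\mathrm{dR}}(\PP^\infty_R)=H^2_{\mathrm{dR}}(\PP^1_R)\cong R$. In $\cP/\xi=\widehat{L\Omega}[v^{\pm1}]$ we therefore have $c(\cO(1))=\mu hv^{-1}$ for some $\mu\in R$, and $\mu$ is a unit by \eqref{P}. The isomorphism of graded algebras $w\mapsto\mu v^{-1}$ matches the two classes on $\PP^\infty$. This class is all that the construction in Proposition \ref{prop:spectrum} uses of $c$, so the two oriented ring spectra are equivalent. The same argument applies to $\cP_\nc$ and $L\Omega$.
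\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gys}]
If $d=0$, then $X=Z\sqcup\Bl_ZX$ and the statement is clear. Let $d\geq1$. Locally near $Z$ and modulo $p$, there are \'etale coordinates on $X$ whose last $d$ members cut out $Z$ \cite[17.12.2]{EGA}. Lift them, choosing the last $d$ in the ideal of $Z$. Since $X$ and $Z$ are flat over $S$, the lifts have the same properties. So $(X,Z)$ is a pair, with $Y$ an affine space over $S$. Now apply Proposition \ref{prop:oriented} and Theorem \ref{thm:purity}.
\end{proof}

\begin{rmk}
Theorem \ref{thm:purity} allows any $Y\in\cS$ in the local description of a pair. Taking for $Y$ an affine space with the log structure of some coordinate hyperplanes gives the variant of \cite[Remark 3.24]{BLMP}, in which $X$ has a strict normal crossings boundary transverse to $Z$.
\end{rmk}

\begin{rmk}
Since the twists are trivial over a perfectoid ring, the proof of Proposition \ref{prop:oriented} gives \eqref{H} and \eqref{P} for every step of the filtered algebra $(\Fil_{\mathrm N}^{\geq n+\bullet}\cP^n)_n$. The proof of Proposition \ref{prop:spectrum} is unchanged with complete filtered complexes as coefficients. This gives the filtered form of $\E_\cN$ mentioned in the introduction of \cite{BLMP}.
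\end{rmk}

\begin{thebibliography}{BLP{\O}2}

\bibitem[Bha]{Bha} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[BS1]{BSproet} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).

\bibitem[BS2]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[BLMP]{BLMP} F.~Binda, T.~Lundemo, A.~Merici and D.~Park, \emph{Logarithmic prismatic cohomology, motivic sheaves, and comparison theorems}, arXiv:2312.13129, revised version.

\bibitem[BLP{\O}1]{BLPO1} F.~Binda, T.~Lundemo, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{A Hochschild--Kostant--Rosenberg theorem and residue sequences for logarithmic Hochschild homology}, arXiv:2209.14182.

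\bibitem[BLP{\O}2]{BLPO2} F.~Binda, T.~Lundemo, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{Logarithmic prismatic cohomology via logarithmic THH}, arXiv:2306.01368.

\bibitem[BP{\O}1]{BPO1} F.~Binda, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque 433 (2022).

\bibitem[BP{\O}2]{BPO2} F.~Binda, D.~Park and P.~A.~{\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem[D\'eg]{Deg} F.~D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. 13 (2008).

\bibitem[DM]{DM} F.~D\'eglise and N.~Mazzari, \emph{The rigid syntomic ring spectrum}, J. Inst. Math. Jussieu 14 (2015).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[Lun]{Lun} T.~Lundemo, \emph{On the residue sequence in logarithmic topological cyclic homology}, arXiv:2506.14545.

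\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Ols]{Ols} M.~Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005).

\bibitem[Pan]{Pan} I.~Panin, \emph{Oriented cohomology theories of algebraic varieties}, $K$-Theory 30 (2003).

\bibitem[Par1]{Par1} D.~Park, \emph{Logarithmic Gysin sequences for regular immersions}, arXiv:2404.04082.

\bibitem[Par2]{Par2} D.~Park, \emph{Poincar\'e duality in logarithmic motivic homotopy theory}, arXiv:2602.14574.

\bibitem[Rob]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem[RSS]{RSS} J.~Rognes, S.~Sagave and C.~Schlichtkrull, \emph{Localization sequences for logarithmic topological cyclic homology}, arXiv:2506.08492.

\bibitem[Tan]{Tan} L.~Tang, \emph{The $\PP^1$-motivic Gysin map}, arXiv:2604.24888.

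\end{thebibliography}

\end{document}
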